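\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}

\title{Composition operators on the polydisc\\ and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}

We characterize the smooth self-maps of the tridisc that induce bounded composition operators on the weighted Bergman space $A^2_\beta(\DD^3)$ for each $-1<\beta<0$, which is the range of weights that remained open. The answer is read off a Newton polygon. It involves finitely many derivatives of the symbol, and we compute exactly how many. We also show that no criterion of finite order exists for $H^2(\DD^n)$ or $A^2(\DD^n)$ when $n\geq4$, nor for any $A^2_\beta(\DD^n)$ with $\beta<n-3$ when $n\geq 6$.

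\section{Introduction and statement of the results}

A holomorphic map $\phi:\DD^n\to\DD^n$, called a symbol, defines the composition operator $C_\phi f=f\circ\phi$. For $n\geq2$ this operator may be unbounded on the classical function spaces even if $\phi$ is a polynomial. One would like to decide boundedness from the derivatives of $\phi$ at its \emph{contact points}, that is, at those $\zeta\in\TT^n$ for which $\phi(\zeta)\notin\DD^n$. For the Euclidean ball this was achieved by Wogen \cite{Wog}.

We work with the following spaces. For $\beta>-1$ let $V_\beta$ be the probability measure on $\DD^n$ with density proportional to $\prod_k(1-|z_k|^2)^\beta$. The Bergman space $A^2_\beta(\DD^n)$ consists of the holomorphic functions in $L^2(V_\beta)$, and $A^2=A_0^2$. We write $A^2_{-1}$ for the Hardy space $H^2$, and $\sigma$ for the Haar measure on a torus. A symbol is \emph{smooth} if it belongs to $\mathcal C^\infty(\overline\DD^n)$.

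After the papers \cite{KSZ,Bay}, Kosi\'nski \cite{Kos} obtained first order characterizations of boundedness for all these spaces over the bidisc and for $A^2(\DD^3)$. He also showed that first order conditions do not suffice for $A^2(\DD^4)$, or for $A_\beta^2(\DD^3)$ with $\beta<0$. Dorval \cite{Dor} extended the first order characterization to $A_\beta^2(\DD^n)$ with $\beta\geq n-3$, and Bayart \cite{Bay2} found a second order one for $H^2(\DD^3)$. The closest work to ours is that of Bayart and Dorval \cite{BD}. They give a general criterion in terms of volumes and study what second derivatives tell about $A^2_\beta(\DD^3)$, $-1<\beta<0$. They prove that no fixed number of derivatives decides boundedness for all these weights at once, and they suggest that a characterization by derivatives may be impossible. We shall see that there is one for each weight.

To state the results, say that \emph{conditions of order $N$ are sufficient} for $A_\beta^2(\DD^n)$ if the following holds for every smooth symbol $\phi$. Suppose that for each contact point $\zeta$ there is a smooth symbol $\psi$ which has the same derivatives of order $0,\dots,N$ at $\zeta$ as $\phi$ and for which $C_\psi$ is bounded; then $C_\phi$ is bounded. This means precisely that boundedness is characterized by some condition on the $N$-jets at contact points. Let $N(n,\beta)$ be the least such $N\geq1$, or $\infty$ if there is none. We prove the following.
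\begin{itemize}
\item For $-1<\beta<0$, a smooth symbol is bounded on $A_\beta^2(\DD^3)$ if and only if it satisfies the first order conditions of \cite{Kos} and the point $(1/|\beta|,1/|\beta|)$ is a non-vertex point of certain explicit Newton polygons (Theorem~\ref{th:tridisc}).
\item For these weights $N(3,\beta)=\lfloor(|\beta|-1/m)^{-1}\rfloor$, where $1/m$ is the largest unit fraction smaller than $|\beta|$. For example, $N(3,\beta)=2$ for $-1<\beta<-5/6$, and $N(3,-1/2)=6$.
\item For $\beta>-1$, first order conditions are sufficient only if $\beta\geq n-3$. Thus Dorval's range is optimal.
\item $N(n,\beta)=\infty$ whenever $n\geq6$ and $-1\leq\beta<n-3$. The same holds for $n=4,5$ outside four intervals of weights, and in particular for the Hardy and the classical Bergman space.
\end{itemize}
The last three statements form Theorem~\ref{th:order}. They determine $N(n,\beta)$ for all $\beta>-1$ when $n\leq3$ or $n\geq6$. In the four exceptional intervals we do not know whether $N(n,\beta)$ is finite. We also do not know how far the $\mathcal C^\infty$ assumption in Theorem~\ref{th:tridisc} can be relaxed.

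\bigskip

Our main tool is the stability of sublevel set estimates in two real variables (Theorem~\ref{th:stab}). For real-analytic functions this is due to Karpushkin \cite{Kar}, and Phong, Stein and Sturm \cite{PSS} gave another proof up to logarithmic factors. See \cite{Gre} for results in the smooth case. We need arbitrary smooth families and cannot afford a logarithm, so we give a complete proof. It borrows the use of clusters of roots and symmetric functions from \cite{PSS}, and a rescaling argument from Karpushkin. The role of the Newton polygon, and the failure of stability in three variables that lies behind our counterexamples, go back to Varchenko \cite{Var}.

The notation $f\preceq g$ stands for $f\leq Cg$, and $\simeq$ for a two-sided estimate. For $\eta\in\TT^n$ and $\delta\in(0,2]^n$ let $S(\eta,\delta)=\{z\in\DD^n:|z_j-\eta_j|<\delta_j,\ 1\leq j\leq n\}$. Besides the Malgrange preparation theorem and the Puiseux theorem, we use three known facts.

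\emph{Carleson boxes} \cite{Jaf}. Let $\beta>-1$. A finite measure $\nu$ on $\DD^n$ satisfies $\|f\|_{L^2(\nu)}\preceq\|f\|_{A_\beta^2}$ if and only if $\nu(S(\eta,\delta))\preceq\prod_j\delta_j^{2+\beta}$. Hence, by compactness, $C_\phi$ is bounded on $A^2_\beta$ if and only if each $\zeta\in\overline\DD^n$ has a neighbourhood $U$ with
\begin{equation}\label{eq:box}
V_\beta\big(U\cap\phi^{-1}(S(\eta,\delta))\big)\preceq\prod_j\delta_j^{2+\beta}\qquad\text{for all }\eta,\delta .
\end{equation}
In proving \eqref{eq:box} one may ignore the components with $|\phi_j(\zeta)|<1$, since for small $U$ the set is empty unless $\delta_j\succeq1$.

\emph{The Julia--Carath\'eodory lemma} \cite[Lemma~2.1]{BD}. Let $\varphi\in\mathcal O(\DD^n,\DD)\cap\mathcal C^1(\overline\DD^n)$, $\zeta\in\TT^n$ and $|\varphi(\zeta)|=1$. Then $P=\{k:\partial_k\varphi(\zeta)\neq0\}$ is non-empty, $\zeta_k\partial_k\varphi(\zeta)/\varphi(\zeta)>0$ for $k\in P$, and $\varphi$ and $\nabla\varphi$ are constant on $\{z\in\overline\DD^n:z_P=\zeta_P\}$. Consequently, if $|\varphi(z)|=1$ at some $z\in\overline\DD^n$, then moving the interior coordinates of $z$ to $\TT$ changes neither $\varphi$ nor $\nabla\varphi$.

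\emph{Van der Corput's estimate} \cite{CCW}. If $k\geq1$ and a real function $f$ satisfies $|f^{(k)}|\geq c$ on an interval, then $\{|f|\leq\delta\}$ has length at most $C_k(\delta/c)^{1/k}$.

\section{Preliminary and main results}

\subsection{Bounds for sublevel sets in the plane}

Let $f$ be a smooth complex-valued germ at a point of a real surface, with Taylor series $\sum c_{ij}x^iy^j$ in coordinates centred at that point. Its \emph{Newton polygon} is the convex hull of the quadrants $(i,j)+[0,\infty)^2$ with $c_{ij}\neq0$. For $\kappa>0$ put
$$v_\kappa(f)=\min\{i+\kappa j:\ c_{ij}\neq0\},$$
with $v_\kappa=\infty$ if $f$ is flat. This is a concave, piecewise linear function of $\kappa$, and $v_\kappa(fg)=v_\kappa(f)+v_\kappa(g)$.

We call $f$ \emph{$H$-degenerate} if, in some coordinates, $v_\kappa(f)\geq H(1+\kappa)$ for all $\kappa$ in a non-trivial interval. The lines $i+\kappa j=v_\kappa(f)$ support the Newton polygon. So $f$ is not $H$-degenerate exactly when, in all coordinates, $(H,H)$ belongs to the polygon and is not a vertex of it. Note that $f$ is $h$-degenerate if and only if $|f|^2$ is $2h$-degenerate.

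\begin{theorem}[Stability]\label{th:stab}
Let $H>1$ and let $f$ be a real smooth germ at $0\in\RR^2$. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ is not $H$-degenerate.
\item[(b)] $\area\{\xi\in U:|f(\xi)|\leq\delta\}\preceq\delta^{1/H}$ for some neighbourhood $U$ of $0$.
\item[(c)] For every real smooth germ $g(\xi,\tau)$ at $0\in\RR^2\times\RR^k$ with $g(\cdot,0)=f$ there is a neighbourhood $U$ of $0$ such that
$$\area\{\xi\in U:|g(\xi,\tau)|\leq\delta\}\preceq\delta^{1/H}$$
uniformly in $\delta>0$ and small $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof that (c)$\Rightarrow$(b)$\Rightarrow$(a)]
The first implication is trivial. Suppose that $v_\kappa(f)\geq H(1+\kappa)$ on $[\kappa_1,\kappa_2]$, where $\kappa_1<\kappa_2$. By Taylor's formula, $|f(x,y)|\preceq x^{H(1+\kappa)}$ for small $x>0$ and $0<y\leq x^\kappa$, uniformly in these $\kappa$. So $|f|\preceq\delta$ on the set
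$$\delta^{1/(H(1+\kappa_1))}\leq x\leq\delta^{1/(H(1+\kappa_2))},\qquad 0<y\leq\delta^{1/H}/x.$$
Its area is comparable to $\delta^{1/H}\log(1/\delta)$, and (b) fails.
\end{proof}

The implication (a)$\Rightarrow$(c) is proved in the last subsection. Degeneracy is visible on a finite jet:

\begin{lemma}\label{lem:jet}
Let $h>1$, $m=\lfloor h\rfloor+1$ and $N=\lfloor hm/(m-h)\rfloor$. If $F$ is $h$-degenerate, then so is every germ with the same $N$-jet.
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ if necessary, we may assume that the interval in the definition lies in $[1,\infty)$. Let $\kappa_0$ be the least $\kappa\geq1$ with $v_\kappa(F)\geq h(1+\kappa)$. By concavity this inequality holds on an interval to the right of $\kappa_0$.

If $\kappa_0>1$, some monomial satisfies $i+\kappa j<h(1+\kappa)$ just to the left of $\kappa_0$, with equality at $\kappa_0$. Then $j>h$, so $j\geq m$ and $\kappa_0=(h-i)/(j-h)\leq h/(m-h)$. This bound is also true if $\kappa_0=1$. Hence $h(1+\kappa_0)\leq hm/(m-h)<N+1$. For $\kappa$ slightly larger than $\kappa_0$, every monomial of degree greater than $N$ therefore satisfies $i+\kappa j>h(1+\kappa)$, and changing such terms preserves degeneracy.
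\end{proof}

\subsection{Rank conditions and the tridisc}

Let $\zeta\in\overline\DD^n$ and let $I\subset\{1,\dots,n\}$ be non-empty with $\phi_I(\zeta)\in\TT^{|I|}$, where $\phi_I=(\phi_i)_{i\in I}$. We denote by $r(I)$ the rank of $d_\zeta\phi_I$ and by $p(I)$ the number of its non-zero columns. The first order arguments of \cite{Kos,BD,Dor} will be used in the following local form.

\begin{lemma}\label{lem:rank}
Let $\beta>-1$ and let $\phi\in\mathcal C^1(\overline\DD^n)$ be a symbol.
\begin{itemize}
\item[(a)] If $(1+\beta)p(I)+r(I)\geq(2+\beta)|I|$ for all such $I$ at $\zeta$, then \eqref{eq:box} holds near $\zeta$.
\item[(b)] If $C_\phi$ is bounded on $A_\beta^2(\DD^n)$, then for all such $\zeta$ and $I$
\begin{equation}\label{eq:first}
p(I)>|I|\qquad\text{or}\qquad p(I)=r(I)=|I|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\phi_1,\dots,\phi_q$ be the components that are unimodular at $\zeta$, ordered so that $\delta_1\leq\dots\leq\delta_q$. Let $p_i,r_i$ correspond to $I=\{1,\dots,i\}$, with $p_0=r_0=0$. If $z$ is near $\zeta$ and $\phi(z)\in S(\eta,\delta)$, the Schwarz--Pick inequality $(1-|z_k|^2)|\partial_k\phi_i|\leq1-|\phi_i|^2$ gives
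\begin{equation}\label{eq:SP}
1-|z_k|\preceq\delta_i\qquad\text{whenever }\partial_k\phi_i(\zeta)\neq0.
\end{equation}
So integration over the moduli contributes at most $C\prod_i\delta_i^{(1+\beta)(p_i-p_{i-1})}$.

The rows of $d_\zeta\phi$ indexed by $J=\{i:r_i>r_{i-1}\}$ are independent. Choose a set $K$ of columns giving an invertible minor. The map $(\arg z_k)_{k\in K}\mapsto(\arg\phi_i)_{i\in J}$ has Jacobian matrix $\operatorname{Re}(z_k\partial_k\phi_i/\phi_i)$, which is invertible at $\zeta$ by the Julia--Carath\'eodory lemma. The map is therefore bi-Lipschitz near $\zeta$, uniformly in the other variables, and the arguments contribute at most $C\prod_i\delta_i^{r_i-r_{i-1}}$. Put $\varrho_i=(1+\beta)p_i+r_i$ and $\delta_{q+1}=2$. The volume is then at most a constant times
$$\prod_{i\leq q}\delta_i^{\varrho_i-\varrho_{i-1}}\simeq\prod_{i\leq q}(\delta_i/\delta_{i+1})^{\varrho_i}\leq\prod_{i\leq q}(\delta_i/\delta_{i+1})^{(2+\beta)i}\simeq\prod_{i\leq q}\delta_i^{2+\beta}.$$

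(b) After rotations $\zeta=(1,\dots,1)$ and $\phi_I(\zeta)=(1,\dots,1)$. Let $P$ be the set of non-zero columns and $L$ the real matrix they form. Then $\phi_I(z)=\phi_I(\zeta)+L(z_P-\zeta_P)+o(|z_P-\zeta_P|)$ uniformly in the other variables. Fix $A\geq1$ and consider the points with $z_k=(1-\rho_k)e^{i\theta_k}$ for $k\in P$, where $0<\rho_k\leq\delta$, $|\theta|\leq A\delta$ and $|L\theta|\leq\delta$. For small $\delta$ they satisfy $|\phi_I(z)-\phi_I(\zeta)|\leq C\delta$, with $C$ independent of $A$. Boundedness thus gives
$$A^{p(I)-r(I)}\delta^{(2+\beta)p(I)}\preceq\delta^{(2+\beta)|I|}.$$
Let $\delta\to0$ and then $A\to\infty$.
\end{proof}

If $p(I)>|I|$, then $|I|-r(I)\leq n-2$. So the lemma contains the following known result.

\begin{corollary}[Dorval \cite{Dor}]\label{cor:dor}
If $\beta>-1$ and $\beta\geq n-3$, then a symbol of class $\mathcal C^1(\overline\DD^n)$ is bounded on $A^2_\beta(\DD^n)$ if and only if \eqref{eq:first} holds at all contact points.
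\end{corollary}

Now let $n=3$. A \emph{tangency} is a triple $(\zeta,i,j)$, where $\zeta\in\TT^3$, $i\neq j$, $|\phi_i(\zeta)|=|\phi_j(\zeta)|=1$, and $\nabla\phi_i(\zeta),\nabla\phi_j(\zeta)$ are linearly dependent. Condition \eqref{eq:first} becomes the condition of \cite{Kos}:
\begin{itemize}
\item[$(\dag)$] $d_\zeta\phi$ is invertible whenever $\zeta\in\TT^3$ and $\phi(\zeta)\in\TT^3$; and at every tangency all the first partial derivatives of $\phi_i$ and $\phi_j$ are non-zero.
\end{itemize}
To a tangency we attach two germs at $\zeta$, a smooth surface and a function on it:
$$\Sigma=\{z\in\TT^3:\ \arg\phi_i(z)=\arg\phi_i(\zeta)\},\qquad F=\big(\phi_i\phi_j-\phi_i(\zeta)\phi_j(\zeta)\big)\big|_\Sigma .$$

\begin{theorem}\label{th:tridisc}
Let $-1<\beta<0$, $h=1/|\beta|$, and let $\phi$ be a smooth symbol on $\DD^3$. The following are equivalent.
\begin{enumerate}
\item $C_\phi$ is bounded on $A_\beta^2(\DD^3)$.
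\item $(\dag)$ holds, and at each tangency $\area\{|F|\leq\delta\}\preceq\delta^{|\beta|}$ on some neighbourhood of $\zeta$ in $\Sigma$.
\item $(\dag)$ holds, and at each tangency, in all coordinates on $\Sigma$ centred at $\zeta$, the point $(h,h)$ belongs to the Newton polygon of $F$ and is not its vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions 2 and 3 are equivalent by Theorem~\ref{th:stab} applied to $|F|^2$ with $H=2h$. Near a tangency $(\zeta,1,2)$ we use coordinates $(t,x,y)$ on $\TT^3$ with $t=\arg(\phi_1/\phi_1(\zeta))$, so that $\Sigma=\{t=0\}$.

Assume 1. Then $(\dag)$ holds by Lemma~\ref{lem:rank}. Consider a tangency, say $(\zeta,1,2)$. At a point of $\Sigma$ with $|F|\leq\delta$ we have $|\phi_1|\geq1-\delta$. Hence $|\phi_1-\phi_1(\zeta)|\leq\delta$, and then $|\phi_2-\phi_2(\zeta)|\leq2\delta$. Up to a constant, these inequalities survive if $t$ and the three moduli are changed by at most $\delta$. Testing on a box of size $(C\delta,C\delta,2)$ gives
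$$\delta^{3(1+\beta)+1}\area\{|F|\leq\delta\}\preceq\delta^{2(2+\beta)},$$
which is 2.

Assume 2. We prove \eqref{eq:box} at a given $\zeta\in\overline\DD^3$. If $r(I)=|I|$ for all $I$, Lemma~\ref{lem:rank}(a) applies. Otherwise, by $(\dag)$, exactly two components are unimodular at $\zeta$, their gradients are dependent, and none of their partial derivatives vanishes. In particular $\zeta\in\TT^3$. Both orderings of the pair are tangencies, so we may assume that the components are $\phi_1,\phi_2$ and that $\delta_1\leq\delta_2$.

Let $z\in U\cap\phi^{-1}(S(\eta,\delta))$. By \eqref{eq:SP}, $1-|z_k|\preceq\delta_1$ for all $k$. At the radial projection of $z$ onto $\TT^3$ we thus have $|\phi_1-\eta_1|\preceq\delta_1$ and $|\phi_2-\eta_2|\preceq\delta_2$. So $t$ lies in an interval of length $O(\delta_1)$, and $|\phi_1\phi_2-\omega|\preceq\delta_2$, where $\omega$ is the value of $\phi_1\phi_2$ at any one of these projections. If $U$ is small, $\omega$ is close to $\omega_0=\phi_1(\zeta)\phi_2(\zeta)$. Apply Theorem~\ref{th:stab}(c) to $g=|\phi_1\phi_2-\omega|^2$, as a function of $(x,y)$ with parameter $\tau=(t,\omega-\omega_0)$. For each $t$ the admissible points $(x,y)$ have area $O(\delta_2^{-\beta})$. The volume in \eqref{eq:box} is therefore at most a constant times
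$$\delta_1^{3(1+\beta)}\,\delta_1\,\delta_2^{-\beta}=(\delta_1\delta_2)^{2+\beta}(\delta_1/\delta_2)^{2+2\beta}\leq(\delta_1\delta_2)^{2+\beta}.\qedhere$$
\end{proof}

\subsection{Conditions of higher order}

\begin{theorem}\label{th:order}
\begin{enumerate}
\item For $n\geq2$ and $\beta>-1$, $N(n,\beta)=1$ if and only if $\beta\geq n-3$.
\item If $-1<\beta<0$ and $m=\lfloor1/|\beta|\rfloor+1$, then
$$N(3,\beta)=\Big\lfloor\frac1{|\beta|-1/m}\Big\rfloor .$$
\item If $n\geq4$ and $-1\leq\beta<n-3$, then $N(n,\beta)=\infty$, except possibly when
$$n=4,\ \ \beta\in(-1,-\tfrac78)\cup[-\tfrac12,-\tfrac13)\cup(0,\tfrac14),\qquad\text{or}\qquad n=5,\ \ \beta\in(0,\tfrac16).$$
\end{enumerate}
\end{theorem}

All the lower bounds come from one family of rational symbols, which deforms the maps $(\varphi,\dots,\varphi,0)$ used in \cite{Kos}. Let $2\leq q<p\leq n$ and $w=z_1\cdots z_p$. On $\TT^p$ we use the coordinates $x_k=\arg z_k$, $k<p$, and $t=\arg w$. Take real trigonometric polynomials $u,a_1,\dots,a_{q-1}$ on $\TT^p$ with $0\leq u\leq1$, $|a_j|\leq1/2$ and $\{u=0\}\subset\{t=0\}$, and put $a_q=0$. Choose $M\geq1$ so large that $w^{M-1}u$ and all $w^{M-1}a_j$ are polynomials in $z$. Define
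\begin{equation}\label{eq:model}
\phi_j=w^M(1-u)\,\frac{w^{2M}+iw^Ma_j}{1-iw^Ma_j}\quad(j\leq q),\qquad\phi_j=0\quad(j>q).
\end{equation}
By the maximum principle the denominators do not vanish on $\overline\DD^n$. On the torus, for $j\leq q$,
\begin{equation}\label{eq:polar}
\phi_j=(1-u)e^{i(3Mt+\Theta(t,a_j))},\qquad\Theta(t,a)=-2\arg(1-iae^{iMt}).
\end{equation}
The maximum principle applied to $\phi_j/w$ gives $|\phi_j|\leq|w|$. So $\phi$ is a smooth symbol, and its contact points are given by $u=0$. Put
$$\gamma=q-1-(1+\beta)(p-q),$$
$$\mu(\delta)=\sup_{t_0,s}\ \sigma\{u\leq\delta,\ |t-t_0|\leq\delta,\ |a_j-s_j|\leq\delta\text{ for }j<q\}.$$

\begin{lemma}\label{lem:model}
For $\beta>-1$, the symbol \eqref{eq:model} is bounded on $A^2_\beta(\DD^n)$ if and only if $\mu(\delta)\preceq\delta^{1+\gamma}$. For $\beta=-1$ this condition is necessary, and it is sufficient if it holds with a strictly larger exponent.
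\end{lemma}

\begin{proof}
Note that $p(1+\beta)+1+\gamma=q(2+\beta)$. On each set in the definition of $\mu(\delta)$, the map $(\phi_1,\dots,\phi_q)$ stays within $O(\delta)$ of some $\eta\in\TT^q$. For $\beta>-1$, thickening the set radially by $\delta$ shows that boundedness implies $\delta^{p(1+\beta)}\mu(\delta)\preceq\delta^{q(2+\beta)}$. For $\beta=-1$, testing on $\prod_{j\leq q}(1-(1-\delta)\bar\eta_jz_j)^{-1}$ gives $\mu(\delta)\preceq\delta^q$. This proves necessity.

For sufficiency let $\delta=\min_{j\leq q}\delta_j$, which we may assume to be small. Consider the set $E\subset\TT^p$ where $|\phi_j-\eta_j|\leq C\delta_j$ for $j\leq q$. On $E$ we have $u\preceq\delta$, so $t$ is close to $0$ and
$$\partial_a\Theta=2\cos(Mt)\,|1-iae^{iMt}|^{-2}\simeq1 .$$
Cover the range of each $\arg\phi_j$ on $E$ by $O(\delta_j/\delta)$ arcs of length $\delta$. By \eqref{eq:polar}, the choice of an arc for $\arg\phi_q=3Mt$ confines $t$ to boundedly many intervals of length $\delta$. The other arcs then confine each $a_j$ to an interval of length $O(\delta)$. Hence
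$$\sigma(E)\preceq\mu(C'\delta)\prod_{j\leq q}(\delta_j/\delta).$$

Let $\beta>-1$. If $|\phi_j(z)-\eta_j|<\delta_j$ for $j\leq q$, then $|\phi_j|\leq|w|$ gives $1-|z_k|<\delta$ for $k\leq p$. The radial projection of $(z_1,\dots,z_p)$ therefore lies in $E$. So these points have volume at most a constant times
$$\delta^{p(1+\beta)+1+\gamma}\prod_{j\leq q}(\delta_j/\delta)\leq\prod_{j\leq q}\delta_j^{2+\beta}.$$

Let $\beta=-1$ and $\mu(\delta)\preceq\delta^{q(1+\epsilon)}$ with $\epsilon>0$. Then $\sigma(E)\preceq\prod_{j\leq q}\delta_j^{1+\epsilon}$. The image $\nu$ of $\sigma$ under $(\phi_1,\dots,\phi_q)$ is carried by $\DD^q$, so it is a Carleson measure for $A^2_{\epsilon-1}(\DD^q)$. For polynomials $f$ we get
$$\|f\circ\phi\|_{H^2}=\|f(\cdot,0)\|_{L^2(\nu)}\preceq\|f(\cdot,0)\|_{A^2_{\epsilon-1}}\leq\|f\|_{H^2},$$
and boundedness follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
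We compare symbols of the form \eqref{eq:model} with a common $M$. If their data $(u,a)$ agree to order $N$ at a point of the torus, then so do the symbols. Below $c$ is a small positive constant, the functions $a_j$ that are not mentioned are zero, and
$$T=\sin^2(t/2),\qquad Q=\sum_{k<p}\sin^2(x_k/2),\qquad u_K=c(T+Q)^K.$$
The function $u_K$ vanishes only at the origin. Near the origin $Q=|X|^2$ in the coordinates $X_k=\sin(x_k/2)$.

\medskip
\emph{Part 1.} The ``if'' part is Corollary~\ref{cor:dor}. For $-1<\beta<n-3$ take $p=\lfloor\beta\rfloor+4$ and $q=p-1$, so that $0<\gamma\leq1$. With $u=u_K$ we have $\mu(\delta)\simeq\delta^{1+(p-1)/(2K)}$. The operator is bounded for $K=1$ and unbounded for large $K$, although the data agree to first order at the origin.

\medskip
\emph{Part 2.} Let $N=\lfloor(|\beta|-1/m)^{-1}\rfloor$, which is the number from Lemma~\ref{lem:jet} for $h=1/|\beta|$. Suppose that at each contact point $\phi$ has the $N$-jet of a smooth symbol $\psi$ with $C_\psi$ bounded. Then $\phi$ satisfies $(\dag)$, and a tangency of $\phi$ is also one of the corresponding $\psi$. Parametrize both surfaces $\Sigma$ by $(\arg z_1,\arg z_2)$. By the implicit function theorem, the two functions $F$ have the same $N$-jet. Lemma~\ref{lem:jet} and Theorem~\ref{th:tridisc} show that $C_\phi$ is bounded. Thus $N(3,\beta)\leq N$.

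For the converse take $p=3$, $q=2$, so that $\gamma=|\beta|$, and let $u=u_K$. If $a_1=c\sin^mx_1$, then $\mu(\delta)\succeq\delta^{1+1/m+1/(2K)}$ for large $K$. Since $1/m<\gamma$, the operator is unbounded for large $K$.

Now let $a_1=c(\sin^mx_1+\sin^Nx_2)$, which has the same $(N-1)$-jet. The polynomial $X^m+Y^N$ is quasi-homogeneous and has no critical point other than $0$. By scaling, the part of $\{|X^m+Y^N-s|\leq\delta\}$ on which $|X|^m+|Y|^N\simeq r$ has area at most $Cr^{1/m+1/N}\min(1,\delta/r)$. We have $1/m+1/N\geq\gamma$ and $0<\gamma<1$. Summing over dyadic $r\leq1$ gives $\mu(\delta)\preceq\delta^{1+\gamma}$, so this operator is bounded. Thus $N(3,\beta)\geq N$.

\medskip
\emph{Part 3.} Fix $N$. We use four constructions. In the first three, $u=u_K$ with $K$ large, and $2L>N$. We compare $R=Q$ with $R=Q-T^L$, which have the same $N$-jet at the origin. For small $t_0>0$ we put $\epsilon=T(t_0)^L$ and $\delta=t_0^{2K}$, so that $\epsilon\simeq\delta^{L/K}$.

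(A) Let $p\geq5$ and $0<\gamma\leq1$, or let $p=4$ and $0<\gamma\leq3/4$. Then $l=\lfloor1/\gamma\rfloor+1$ satisfies $1/l<\gamma\leq(p-1)/(2l)$. Take $a_1=cR^l$. For $R=Q$, polar coordinates in $X$ give $\mu(\delta)\preceq\delta^{1+\min(1,(p-1)/(2l))}$, so the operator is bounded. For $R=Q-T^L$ and $K>Ll$ consider the set
$$|t-t_0|\leq\delta,\qquad|Q-\epsilon|\leq\delta^{1/l}.$$
On it $u\preceq\delta$ and $|a_1|\preceq\delta$, and its measure is comparable to $\delta^{1+1/l}\epsilon^{(p-3)/2}$. For large $K$ this is not $O(\delta^{1+\gamma})$, so the operator is unbounded.

(B) Let $p=4$, $q=3$ and $1<\gamma\leq4/3$. Take $a_1=cQ$ and $a_2=cR\sin x_1$. The image of Lebesgue measure under $X\mapsto(Q,X_1)$ is $\pi\,dQ\,dX_1$ on $\{X_1^2\leq Q\}$. For $R=Q$ and a given value of $Q$, the condition on $a_2$ confines $X_1$ to a set of length at most $C\min(Q^{1/2},\delta/Q)\leq C\delta^{1/3}$. Hence $\mu(\delta)\preceq\delta^{1+4/3}$, and the operator is bounded. For $R=Q-T^L$, the set $|t-t_0|\leq\delta$, $|Q-\epsilon|\leq\delta$ gives $\mu(C\delta)\succeq\delta^2\epsilon^{1/2}$. For large $K$ the operator is unbounded.

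(C) Let $p=5$, $q=4$ and $3/2<\gamma\leq11/6$. Keep the functions $a_1,a_2$ of $t,x_1,x_2,x_3$ from (B), and add $a_3=c\sin^2(x_4/2)$. Both estimates in (B) are multiplied by $\delta^{1/2}$, and the conclusion is the same.

(D) Let $p=4$ and $\gamma=1$, that is, $(q,\beta)=(2,-1)$ or $(3,0)$. With $K\geq2$ and $2K>N$ take
$$a_1=c\sin x_1\sin x_2,\qquad u=c\big(T+\sin^2(x_1/2)+\sin^2(x_2/2)\big)^K.$$
Then $\mu(\delta)\succeq\delta^2\log(1/\delta)$, so the operator is unbounded. Given a contact point with $x_3=\xi$, add $c\sin^{2K}((x_3-\xi)/2)$ to $u$. This does not change the $N$-jet at that point. In a bounded region, $\{|XY-s|\leq\delta\}$ has area $O(\delta\log(1/\delta))$ uniformly in $s$. The new data therefore satisfy $\mu(\delta)\preceq\delta^{2+1/(2K)}\log(1/\delta)$, and the new operator is bounded, also when $\beta=-1$.

So $N(n,\beta)=\infty$ for $n\geq p$ and the following weights.
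\begin{center}
\begin{tabular}{c|c|l}
$(p,q)$&$\gamma$&\multicolumn{1}{c}{$\beta$}\\ \hline
$(4,2)$&$-1-2\beta$&$-1$ by (D); $[-7/8,-1/2)$ by (A)\\
$(4,3)$&$1-\beta$&$[-1/3,0)$ by (B); $0$ by (D); $[1/4,1)$ by (A)\\
$(5,2)$&$-2-3\beta$&$(-1,-2/3)$ by (A)\\
$(5,3)$&$-2\beta$&$[-1/2,0)$ by (A)\\
$(5,4)$&$2-\beta$&$[1/6,1/2)$ by (C)\\
$(6,4)$&$1-2\beta$&$[0,1/2)$ by (A)\\
$(p,p-1)$, $p\geq5$&$p-3-\beta$&$[p-4,p-3)$ by (A)
\end{tabular}
\end{center}
These ranges cover all the weights in the statement.
\end{proof}

\subsection{Proof of the stability theorem}

It remains to prove (a)$\Rightarrow$(c) in Theorem~\ref{th:stab}. We use only the following consequence of (a).
\begin{itemize}
\item[$(*)$] There are no linear coordinates $(x,y)$ and real polynomial $\chi$, $\chi(0)=0$, such that $v_\kappa\big(f(x,y+\chi(x))\big)\geq H(1+\kappa)$ on a non-trivial subinterval of $[1,\infty)$.
\end{itemize}
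Let $d$ be the order of vanishing of $f$ at $0$. Taking $\kappa$ close to $1$ in $(*)$ shows that $d\leq2H$. If $d\leq H$, then (c) follows from van der Corput's estimate. Two cases remain.

\begin{proof}[Proof for $H<d<2H$]
After a linear change of coordinates $\partial_y^df(0)\neq0$. By the Malgrange preparation theorem we may replace $g$ by
$$W=y^d+\sum_{i<d}w_i(x,\tau)y^i,$$
where the $w_i$ are real, smooth and vanish at the origin. The Taylor series of $W$ at $\tau=0$ factors as $\prod_{i=1}^d(y-y_i)$. Here the $y_i$ are formal Puiseux series in $x$, and they have order at least $1$ because $f$ has order $d$. For $\chi$ as in $(*)$,
\begin{equation}\label{eq:val}
v_\kappa\big(f(x,y+\chi(x))\big)=\sum_i\min\big(\kappa,\ord(y_i-\chi)\big).
\end{equation}
Complex conjugation and the substitutions $x^{1/L}\mapsto e^{2\pi i/L}x^{1/L}$ permute the roots. A truncation shared by more than $d/2$ roots is fixed by all these operations, so it is a real polynomial in $x$.

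Let $\kappa_0\geq1$ be the largest number such that more than $H$ roots have the same terms of order less than $\kappa_0$. It is finite. Otherwise more than $H$ roots would coincide, and taking for $\chi$ a long truncation of that root in \eqref{eq:val} would contradict $(*)$. Let $\chi$ be the common truncation below $\kappa_0$. Let $\mathcal C$ be the family of all roots that have this truncation, and let $j>H$ be their number. Split $\mathcal C$ into classes according to the coefficient of $x^{\kappa_0}$. By maximality, each class has at most $H$ elements. By $(*)$ and \eqref{eq:val},
\begin{equation}\label{eq:V}
V:=j\kappa_0+\sum_{y_i\notin\mathcal C}\ord(y_i-\chi)\leq H(1+\kappa_0).
\end{equation}
If some class has exactly $H$ elements, this inequality is strict. Indeed, $H>d/2$, so we may add to $\chi$ the term of order $\kappa_0$ of that class. Then \eqref{eq:val} equals $V+H(\kappa-\kappa_0)$ for $\kappa$ slightly larger than $\kappa_0$, and equality in \eqref{eq:V} would contradict $(*)$.

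Let $b_0\leq H$ be the larger of $d/2$ and the maximal size of a class. Denote by $\Lambda(x)$ the length of $\{y\in\RR:|W(x,y,\tau)|\leq\delta\}$.

\begin{claim}\label{claim}
Let $b$ be rational, $b_0\leq b<j$, and let $\lambda\geq V-b\kappa_0$. On a small interval around $0$, uniformly in small $\tau$ and in $\delta,\ell>0$,
$$|\{x:\Lambda(x)>\ell\}|\preceq(\delta\ell^{-b})^{1/\lambda}.$$
\end{claim}

\begin{proof}[Proof of the Claim]
Note that $V-b\kappa_0>0$. Choose a positive integer $D$ such that $Db$ is an integer, and put $k=D(d-b)$. Then $k\leq Db$. Consider all products $\Pi$ of $k$ differences of roots of $W^D$, taken over $k$ disjoint ordered pairs among its $Dd$ roots. The elementary symmetric functions $e_\nu$ of these products are real polynomials in the $w_i$. Hence they are real smooth functions of $(x,\tau)$.

First we bound the order of one of them. List the $Dd$ formal roots at $\tau=0$, starting with those outside $\mathcal C$ and continuing with the classes one after another. Pair the $i$-th root with the $(i+Db)$-th for $1\leq i\leq k$. These pairs are disjoint. The second members lie in $\mathcal C$, because $b\geq d/2>d-j$. The first members include all the roots outside $\mathcal C$, because $b<j$. No pair lies within one class, because $b\geq b_0$. So this product $\Pi$ has order
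$$D\sum_{y_i\notin\mathcal C}\ord(y_i-\chi)+D(j-b)\kappa_0=D(V-b\kappa_0)\leq D\lambda .$$
It is a root of the monic polynomial with coefficients $\pm e_\nu$. Consequently there is $\nu\geq1$ such that $e_\nu(\cdot,0)$ vanishes at $0$ to order at most $\nu D\lambda$. Van der Corput's estimate gives
\begin{equation}\label{eq:e}
|\{x:|e_\nu(x,\tau)|\leq\epsilon\}|\preceq\epsilon^{1/(\nu D\lambda)}
\end{equation}
uniformly in small $\tau$.

Now fix $(x,\tau)$ with $\Lambda(x)>\ell$, and put $s=\ell/(2d)$. There is a real $y$ with $|W(x,y,\tau)|\leq\delta$ whose distances $\rho_i$ from the $Dd$ complex roots of $W^D(x,\cdot,\tau)$ are all at least $s$. Two roots differ by at most $\rho_i+\rho_{i'}\leq2\rho_i\rho_{i'}/s$, and $\prod\rho_i\leq\delta^D$. Thus every product satisfies
$$|\Pi|\leq(2/s)^k\,\delta^Ds^{-(Dd-2k)}\simeq(\delta\ell^{-b})^D.$$
So $|e_\nu(x,\tau)|\preceq(\delta\ell^{-b})^{\nu D}$, and \eqref{eq:e} proves the claim.
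\end{proof}

The area in (c) is bounded by $\int_0^\infty|\{\Lambda>\ell\}|\,d\ell$.

Suppose first that $b_0=H$. Then $H$ is an integer and \eqref{eq:V} is strict. We apply the Claim with $b=H$ and $\lambda=V-H\kappa_0<H$. The integral is at most
$$C\int_0^\infty\min\big(1,(\delta\ell^{-H})^{1/\lambda}\big)\,d\ell\simeq\delta^{1/H}.$$

Suppose that $b_0<H$. Choose rational numbers $b_\pm$ with $b_0<b_-<H<b_+<j$, and put $\lambda_\pm=H(1+\kappa_0)-b_\pm\kappa_0$. These are admissible by \eqref{eq:V}, and $b_-/\lambda_-<1<b_+/\lambda_+$. With $r=\delta^{1/(H(1+\kappa_0))}$ the Claim reads
$$|\{\Lambda>\ell\}|\preceq r\,(\ell/r^{\kappa_0})^{-b_\pm/\lambda_\pm}.$$
Use $b_-$ for $\ell<r^{\kappa_0}$ and $b_+$ for $\ell>r^{\kappa_0}$. The integral is at most $Cr^{1+\kappa_0}=C\delta^{1/H}$.
\end{proof}

The last case will be reduced to the previous ones by means of the following observation.

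\begin{lemma}\label{lem:poly}
Let $G$ be a real polynomial in two variables of degree $d=2H$. Suppose that its homogeneous part of degree $d$ has no real linear factor of multiplicity at least $H$, and that $G$ has order less than $d$ at $0$. Then $G$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Absorbing the linear part of $\chi$ into the linear coordinates, we may assume that $\chi=cx^e+\dots$ with $c\neq0$ and $e\geq2$, or that $\chi=0$ and $e=\infty$. Put $\tilde G(x,y)=G(x,y+\chi(x))$. For $1\leq\kappa\leq e$ we have $v_\kappa(\tilde G)=v_\kappa(G)$. By assumption $G$ contains a monomial $x^{d-j}y^j$ with $j<H$. Hence $v_\kappa(G)\leq d+(\kappa-1)j<H(1+\kappa)$ for $\kappa>1$, and also $v_1(G)<2H$. This settles the range $[1,e]$.

Let $e<\infty$, and let $G_e$ be the sum of the terms of $G$ on which $i+ej$ is minimal. The corresponding part of $\tilde G$ is $G_e(x,y+cx^e)$. So the right derivative of $\kappa\mapsto v_\kappa(\tilde G)$ at $e$ is the multiplicity of the factor $y-cx^e$ in $G_e$. As $\deg G_e\leq d$, this multiplicity is at most $d/e\leq H$. By concavity, $v_\kappa(\tilde G)-H(1+\kappa)$ stays negative for $\kappa\geq e$.
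\end{proof}

\begin{proof}[Proof for $d=2H$]
Let $f_d$ be the homogeneous part of $f$ of degree $d$. If $y^j$ divides $f_d$ in some linear coordinates and $j\geq H$, then $v_\kappa(f)\geq H(1+\kappa)$ for $\kappa\geq1$ close to $1$, contrary to $(*)$. Hence $f_d$ has order at most $j_0=\lceil H\rceil-1$ at each point other than $0$, and $1\leq j_0<H$. By van der Corput's estimate and compactness, every function that is sufficiently $\mathcal C^d$-close to $f_d$ on $\{|X|\leq2\}$ has, in the annulus $1/2\leq|X|\leq1$, sublevel sets of area at most $C\min(1,\delta^{1/j_0})$.

Taylor's formula with integral remainder gives
\begin{equation}\label{eq:scale}
r^{-d}g(\xi+rX,\tau)=\sum_{|\alpha|<d}c_\alpha X^\alpha+R(X,r,\xi,\tau),\qquad c_\alpha=r^{|\alpha|-d}\,\frac{\partial^\alpha g(\xi,\tau)}{\alpha!},
\end{equation}
where $R$ is smooth in all its variables and $R(X,0,0,0)=f_d(X)$. Put
$$\rho(\xi,\tau)=\max_{|\alpha|<d}\big|\partial^\alpha g(\xi,\tau)/\alpha!\big|^{1/(d-|\alpha|)},$$
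so that $|c_\alpha|\leq(\rho/r)^{d-|\alpha|}$. Fix $A$ large and $\epsilon$ small so that \eqref{eq:scale} is as close to $f_d$ as required whenever $|\xi|,|\tau|\leq\epsilon$ and $A\rho(\xi,\tau)\leq r\leq2\epsilon$. Since $\rho(0,0)=0$, we may also assume that $f$ has order at most $j_0$ at each point with $0<|\xi|\leq\epsilon$. Thus $\rho(\xi,0)>0$ there.

Let $U=\{|\xi|\leq\epsilon\}$, and let $\rho(\cdot,\tau)$ attain its minimum $\rho_\tau$ over $U$ at $\xi_\tau$. Then $\rho_\tau\to0$ and $\xi_\tau\to0$ as $\tau\to0$. Cover the part of $U$ where $|\xi-\xi_\tau|>A\rho_\tau$ by the annuli $r/2\leq|\xi-\xi_\tau|\leq r$ with $r=2^{1-i}\epsilon\geq A\rho_\tau$, $i\geq0$. Since $d/j_0>2$, they contribute to the area in (c) at most
$$C\sum_r r^2\min\big(1,(\delta r^{-d})^{1/j_0}\big)\preceq\delta^{2/d}=\delta^{1/H}.$$

It remains to treat the disc $|\xi-\xi_\tau|\leq A\rho_\tau$ when $\rho_\tau>0$. As $d/H=2$, the required estimate is invariant under the rescaling \eqref{eq:scale}. So we need the estimate in (c) on $\{|X|\leq A\}$ for the functions
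$$g_\tau(X)=\rho_\tau^{-d}g(\xi_\tau+\rho_\tau X,\tau),$$
with a constant independent of small $\tau$. Suppose that the best constants tend to infinity along a sequence $\tau\to0$. The coefficients $c_\alpha$ of $g_\tau$ are bounded by $1$, so we may assume that they converge. Regard the right-hand side of \eqref{eq:scale} as a smooth family with independent parameters $(c_\alpha,r,\xi,\tau)$. The functions $g_\tau$ belong to this family, and their parameters converge to those of a polynomial $G=f_d+\text{(terms of lower degree)}$.

The minimality of $\rho_\tau$ gives $\max_{|\alpha|<d}|\partial^\alpha g_\tau(X)/\alpha!|\geq1$ for $|X|\leq A$ and small $\tau$. Hence $G$ has order less than $2H$ at every point of this disc. By Lemma~\ref{lem:poly}, applied to translates, $G$ satisfies $(*)$ at each of these points. The cases already proved give a uniform estimate for the family near each point. By compactness the estimate is uniform on the whole disc, which is a contradiction.
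\end{proof}

\end{document}
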